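\documentclass[10pt]{amsart}
\usepackage{amssymb}

\title[Local representations and their characters]{Decomposing local representations of quantum Teichm\"uller space by their characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CF}{\mathcal{T}_q(\lambda)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}[Def]{Theorem}
\newtheorem*{maintheo}{Main Theorem}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lemma}[Def]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[Def]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of Toulisse's theorem that, at a root of unity of odd order $N$, every irreducible factor of a local representation of the quantum Teichm\"uller space of a genus $g$ surface has multiplicity $N^g$, and that all admissible factors occur. The character of a local representation is supported on the powers of one central element, so the multiplicity is a sum of $N$ equal terms. The proof is self-contained and treats all triangulations and all weights at once.
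\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Sigma$ be a connected oriented surface of genus $g$ with $s>0$ punctures $v_1,\dots,v_s$, no boundary, and $2g-2+s>0$. An ideal triangulation $\lambda$ of $\Sigma$ has
\[
n=6g-6+3s \text{ edges}\qquad\text{and}\qquad m=4g-4+2s\text{ faces}.
\]
Quantizing the shear coordinates of $\lambda$ gives the \textit{Chekhov-Fock algebra} $\CF$, which has one invertible generator $X_i$ for each edge $\lambda_i$. These algebras are the charts of the \textit{quantum Teichm\"uller space} of Chekhov and Fock \cite{CF} (see also Kashaev \cite{Kas}). Throughout, $q$ is a primitive $N$-th root of unity with $N$ odd.

Bonahon and Liu \cite{BL} showed that an irreducible representation of $\CF$ has dimension $N^{3g-3+s}$, and that it is determined by the scalars through which the center acts. These scalars are a \textit{weight} $x_i\in\C^*$ for each edge, a \textit{puncture invariant} $p_j$ for each puncture, and a \textit{central charge} $c$. They are tied by $c^N=x_1\cdots x_n$ and by
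\begin{equation}\label{admissible}
p_j^N=x_1^{k_{j_1}}\cdots x_n^{k_{j_n}}\quad(1\le j\le s),\qquad p_1\cdots p_s=c^2,
\end{equation}
where $k_{j_i}$ is the number of ends of $\lambda_i$ at $v_j$.

The \textit{local representations} of Bai, Bonahon and Liu \cite{BBL} are built from one $N$-dimensional space for each face, and they underlie the comparison between quantum Teichm\"uller theory and quantum hyperbolic invariants \cite{BB}. A local representation has weights and a central charge, but it has dimension $N^m$ and is reducible. Its decomposition was found by Toulisse \cite{Tou} for $g>0$. We give a new proof of his result.

\begin{maintheo}
Let $\lambda$ be any ideal triangulation of $\Sigma$, and let $\rho$ be a local representation of $\CF$ with weights $x_1,\dots,x_n\in\C^*$ and central charge $c$. Then $\rho$ is a direct sum
\[
\rho=\bigoplus_{\nu\in\mathcal{I}}\rho^{(\nu)}
\]
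of irreducible representations with the same weights and the same central charge. The puncture invariants of each $\rho^{(\nu)}$ satisfy \eqref{admissible}. Conversely, each solution $(p_1,\dots,p_s)$ of \eqref{admissible} is the list of puncture invariants of $\rho^{(\nu)}$ for exactly $N^g$ indices $\nu\in\mathcal{I}$.
\end{maintheo}

The relation $p_1\cdots p_s=c^2$ holds in every irreducible representation. It is implicit in the statement of \cite{Tou} and is used in the proof given there.

Toulisse diagonalizes the puncture elements for a specially chosen triangulation. He then reaches the other triangulations by quantum coordinate changes and a continuity argument. Korinman and Quesney \cite[Corollary 1.3]{KQ} prove a version for the balanced algebra, allowing boundary, after identifying that algebra with an abelian skein algebra of a branched double cover. Ishibashi \cite{Ish} obtains the factors as joint eigenspaces of operators attached to homology classes. The shortest route we know is that of Garoufalidis and Yu \cite[Lemma 2.4, Corollary 2.5 and Section 3.4]{GY}. It combines Kashaev's embedding of $H_1(\Sigma;\Z)$ in a symplectic lattice, the integral normal form of the Weil-Petersson matrix from \cite{BL}, the computation of the index of a sublattice, and a restriction lemma for quantum tori. These homological approaches also describe the multiplicity spaces, which we do not do.

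\medskip

Our proof needs no special triangulation, coordinate change, homology or normal form. It rests on one observation: in a local representation, the trace of $X_1^{k_1}\cdots X_n^{k_n}$ vanishes unless all the $k_i$ are congruent modulo $N$. The inner product of this character with that of an irreducible factor is therefore an average of $N^n$ terms of which only $N$ are non-zero. Each of these equals the product of the two dimensions, and the multiplicity is
\[
N^{-n}\cdot N\cdot N^{m}\cdot N^{3g-3+s}=N^g.
\]

The tools are classical. Lemma \ref{average} is the usual averaging proof of Maschke's theorem and of the orthogonality of characters \cite[Chapters 1--2]{Ser}. The vanishing of the trace of a non-central element is familiar from finite Heisenberg groups; compare \cite[Lemma 2.2]{GY}. To our knowledge they have not been applied to this decomposition before.

\medskip

Section \ref{prelim} contains the definitions and the statement we need from \cite{BL}. The Main Theorem is proved in Section \ref{mainsection}. In Section \ref{irreducible} the same averaging formula gives a short proof of the statement from \cite{BL}, so that the argument depends on no outside result about $\CF$.

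\section{The Chekhov-Fock algebra and its representations}\label{prelim}

The definitions in this section follow \cite{BL,BBL}. We write $\Z_N=\Z/N\Z$. Representations are complex and finite dimensional. Since $N$ is odd, $q^2$ is also a primitive $N$-th root of unity.

\subsection{The Chekhov-Fock algebra}\label{algebra}

Number the sides of each face $T$ clockwise by $a\in\Z_3$. Every edge carries exactly two sides, which may belong to the same face. For a multi-index $\bk=(k_1,\dots,k_n)$, put $k_{T,a}=k_i$ when side $a$ of $T$ lies on $\lambda_i$. Let $\be_1,\dots,\be_n$ be the standard basis of $\Z^n$, and let $\one=(1,\dots,1)$. The Weil-Petersson form of $\lambda$ is the skew-symmetric form
\begin{equation}\label{form}
\sigma(\bl,\bk)=\sum_T\sum_{a\in\Z_3} l_{T,a}\,(k_{T,a+1}-k_{T,a-1}),
\end{equation}
and we set $\sigma_{ij}=\sigma(\be_i,\be_j)$.

\begin{Def}
The \textit{Chekhov-Fock algebra} $\CF$ has generators $X_1^{\pm1},\dots,X_n^{\pm1}$ and relations $X_iX_j=q^{2\sigma_{ij}}X_jX_i$.
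\end{Def}

The Weyl-ordered monomials $X_\bk=q^{-\sum_{i<j}\sigma_{ij}k_ik_j}X_1^{k_1}\cdots X_n^{k_n}$ satisfy
\begin{equation}\label{product}
X_\bk X_\bl=q^{\sigma(\bk,\bl)}X_{\bk+\bl},\qquad X_iX_\bk X_i^{-1}=q^{2\sigma(\be_i,\bk)}X_\bk .
\end{equation}
In particular $X_\bk^t=X_{t\bk}$ for $t\in\Z$, and $X_\bk^N=X_1^{Nk_1}\cdots X_n^{Nk_n}$. The elements $X_i^N$ are central. So is $H:=X_\one$, because $\sigma(\,\cdot\,,\one)=0$.

We say that a representation has \textit{weights} $x_i$ if each $X_i^N$ acts as the scalar $x_i$, and that it has \textit{central charge} $c$ if $H$ acts as the scalar $c$.

\subsection{Irreducible representations}

For each puncture $v_j$, let $\bk_j=(k_{j_1},\dots,k_{j_n})$ count the ends of the edges at $v_j$, and put $P_j=X_{\bk_j}$. The following is part of \cite[Proposition 15, Theorems 20 and 21]{BL}. We reprove it in Section \ref{irreducible}.

\begin{theo}[Bonahon-Liu]\label{BLtheo}
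The elements $P_j$ are central and $P_1\cdots P_s=H^2$. An irreducible representation of $\CF$ has dimension $N^{3g-3+s}$. It is determined up to isomorphism by the scalars $x_i$ and $p_j$ through which the $X_i^N$ and the $P_j$ act.
\end{theo}

The $p_j$ are the \textit{puncture invariants} of the representation. They satisfy \eqref{admissible}, by the formula for $X_\bk^N$ and the identity $P_1\cdots P_s=H^2$.

\subsection{Local representations}

The \textit{triangle algebra} $\mathcal{T}$ has generators $Y_a^{\pm1}$ and relations $Y_aY_{a+1}=q^2Y_{a+1}Y_a$, for $a\in\Z_3$. The elements $Y_a^N$ and $Y_1Y_2Y_3$ are central, so they act as scalars in an irreducible representation. Such a representation has dimension $N$. Indeed, if $u$ is an eigenvector of $Y_1$, then $u,Y_2u,\dots,Y_2^{N-1}u$ are eigenvectors of $Y_1$ with distinct eigenvalues, and their span is invariant.

Take one copy of $\mathcal{T}$ for each face, with $Y_a$ attached to side $a$. By \eqref{form} there is a homomorphism $\iota:\CF\to\bigotimes_T\mathcal{T}$ sending $X_i$ to the product of the generators attached to the two sides on $\lambda_i$. When these are sides $a$ and $a+1$ of the same face, the product is normalized as $q^{-1}Y_aY_{a+1}$.

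\begin{Def}
A \textit{local representation} of $\CF$ is a representation $\rho=\big(\bigotimes_T\rho_T\big)\circ\iota$, where each $\rho_T$ is an irreducible representation of $\mathcal{T}$.
\end{Def}

Such a representation has dimension $N^m$. Reordering the generators in each face gives
\begin{equation}\label{tensor}
\rho(X_\bk)\in\C^*\cdot\bigotimes_T\rho_T\big(Y_1^{k_{T,1}}Y_2^{k_{T,2}}Y_3^{k_{T,3}}\big).
\end{equation}
The cases $\bk=N\be_i$ and $\bk=\one$ show that $\rho$ has weights and a central charge.

\section{Decomposition of local representations}\label{mainsection}

Fix a local representation $\rho:\CF\to\End(V)$ with weights $x_i$ and central charge $c$. We will deduce the Main Theorem from the following multiplicity formula.

\begin{prop}\label{mainprop}
The representation $\rho$ is a direct sum of irreducible representations. An irreducible representation $\pi:\CF\to\End(W)$ with weights $x_i$ and central charge $c$ occurs in it with multiplicity $N^{1+m-n}\dim W$.
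\end{prop}

\noindent\textbf{Notation:} $\Hom_\lambda(W,V)$ is the space of linear maps $W\to V$ that commute with the action of $\CF$.

\medskip

The first lemma holds for arbitrary representations.

\begin{lemma}\label{average}
Let $\pi$ and $\pi'$ be representations of $\CF$ on $W$ and $W'$, both with weights $x_1,\dots,x_n$. Then $\pi$ is a direct sum of irreducible representations, and
\begin{equation}\label{orth}
\dim\Hom_\lambda(W,W')=\frac{1}{N^n}\sum_{\bk\in\Z_N^n}\tr\pi'(X_\bk)\,\tr\pi(X_\bk^{-1}),
\end{equation}
where each term is independent of the lift of $\bk$ to $\Z^n$.
\end{lemma}

\begin{proof}
For a linear map $f:W\to W'$, put $A_\bk f=\pi'(X_\bk)\,f\,\pi(X_\bk^{-1})$. The scalars in \eqref{product} cancel, so $A_\bk A_\bl=A_{\bk+\bl}$. The weights agree, so $A_{N\be_i}=\Id$. Thus the finite group $\Z_N^n$ acts linearly on $\Hom(W,W')$, and its fixed space is $\Hom_\lambda(W,W')$. The average $A=N^{-n}\sum_\bk A_\bk$ is a projection onto this space, and taking its trace gives \eqref{orth}.

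Now let $W'$ be a subrepresentation of $W$, and let $f:W\to W'$ be a linear map that is the identity on $W'$. Then $Af$ is also the identity on $W'$, so its kernel is an invariant complement of $W'$. By induction on the dimension, $\pi$ is a direct sum of irreducible representations.
\end{proof}

The second lemma is where locality is used. Recall that an operator conjugate to $\zeta$ times itself, with $\zeta\neq1$, has trace zero.

\begin{lemma}\label{trace}
If $\tr\rho(X_\bk)\neq0$, then $k_1\equiv\dots\equiv k_n \pmod N$.
\end{lemma}

\begin{proof}
By \eqref{tensor}, the operator $\rho_T\big(Y_1^{k_{T,1}}Y_2^{k_{T,2}}Y_3^{k_{T,3}}\big)$ has non-zero trace for every face $T$. Conjugation by $\rho_T(Y_a)$ multiplies it by $q^{2(k_{T,a+1}-k_{T,a-1})}$. Hence $k_{T,1}\equiv k_{T,2}\equiv k_{T,3}\pmod N$ for every $T$. Two faces that share an edge have the same common value, and $\Sigma$ is connected.
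\end{proof}

\begin{proof}[Proof of Proposition \ref{mainprop}]
By Lemma \ref{average}, $\rho$ is a direct sum of irreducible representations. By Schur's lemma, the multiplicity of $\pi$ is $\dim\Hom_\lambda(W,V)$, which we compute with \eqref{orth}. By Lemma \ref{trace}, only the $N$ classes $\bk=t\one$ with $0\le t<N$ contribute. Since $X_{t\one}=H^t$,
\[
\dim\Hom_\lambda(W,V)=\frac1{N^n}\sum_{t=0}^{N-1}\big(c^tN^m\big)\big(c^{-t}\dim W\big)=N^{1+m-n}\dim W.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The elements $X_i^N$ and $H$ act on $V$ as scalars, so every irreducible factor has weights $x_i$ and central charge $c$. By Theorem \ref{BLtheo} and Proposition \ref{mainprop}, each factor has dimension $N^{3g-3+s}$ and multiplicity
\[
N^{1+m-n}\cdot N^{3g-3+s}=N^{3-2g-s}\cdot N^{3g-3+s}=N^g.
\]
The number of isomorphism classes of factors is therefore $N^m/N^{4g-3+s}=N^{s-1}$. By Theorem \ref{BLtheo}, their puncture invariants are pairwise distinct solutions of \eqref{admissible}. This system has at most $N^{s-1}$ solutions, because $p_s$ is determined by $p_1,\dots,p_{s-1}$. So every solution belongs to exactly one class, and that class occurs $N^g$ times.
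\end{proof}

\begin{rem}
The proof of Proposition \ref{mainprop} uses only that $q^2$ has order $N$. The proposition therefore also holds for even $N$, with $q^2$ a primitive $N$-th root of unity. Oddness is needed for Theorem \ref{BLtheo}.
\end{rem}

\section{Irreducible representations revisited}\label{irreducible}

We now prove Theorem \ref{BLtheo}, using only Subsection \ref{algebra} and Lemma \ref{average}. Reduce $\sigma$ modulo $N$, and let
\[
K=\{\bk\in\Z_N^n:\ \sigma(\be_i,\bk)=0\text{ for all }i\}
\]
be its kernel. The description of $K$ below follows from the normal form in \cite[Proposition 5]{BL}, but modulo an odd number it can be checked directly. The corner labels in the proof are the train track weights used by Bonahon and Wong \cite{BW}, taken in $\Z_N$.

\begin{lemma}\label{kernel}
The map $(w_1,\dots,w_s)\mapsto\sum_jw_j\bk_j$ is a bijection from $\Z_N^s$ onto $K$.
\end{lemma}

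\begin{proof}
Let $\bk\in\Z_N^n$. Since $2$ is invertible in $\Z_N$, there is a unique labeling of the corners of the faces by $\Z_N$ such that the labels at the two ends of each side $(T,a)$ add up to $k_{T,a}$. Namely, the corner opposite side $a$ gets the label $\frac12(k_{T,a+1}+k_{T,a-1}-k_{T,a})$. By uniqueness, $\bk=\sum_jw_j\bk_j$ if and only if every corner at $v_j$ has label $w_j$, for all $j$. So the map is injective, and its image consists of those $\bk$ whose labels are constant around each puncture.

Traverse side $a$ of $T$ clockwise, from the corner it shares with side $a-1$ to the corner it shares with side $a+1$. Then $k_{T,a+1}-k_{T,a-1}$ is the final label minus the initial label. Now fix an edge $\lambda_i$. Let $\alpha,\beta$ be the labels on one of its sides and $\alpha',\beta'$ those on the other, with $\alpha$ and $\alpha'$ at the same end of the edge. The two sides traverse $\lambda_i$ in opposite directions, and $\alpha+\beta=k_i=\alpha'+\beta'$. So \eqref{form} gives
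\[
\pm\,\sigma(\be_i,\bk)=(\beta-\alpha)-(\beta'-\alpha')=2(\alpha'-\alpha)=2(\beta-\beta').
\]
Thus $\bk\in K$ if and only if the labels agree across both ends of every edge, that is, if and only if they are constant around each puncture.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BLtheo}]
By Lemma \ref{kernel}, each $\bk_j$ reduces to an element of $K$. By \eqref{product}, the $P_j$ are therefore central, and
\[
X_{w_1\bk_1+\dots+w_s\bk_s}=P_1^{w_1}\cdots P_s^{w_s}\qquad\text{for }w_1,\dots,w_s\in\Z.
\]
Every edge has two ends, so $\sum_j\bk_j=2\cdot\one$ and $P_1\cdots P_s=H^2$.

Let $\pi$ and $\pi'$ be irreducible representations on $W$ and $W'$ with the same $x_i$ and $p_j$, and apply \eqref{orth}. If $\bk\notin K$, conjugation by some $X_i$ multiplies $X_\bk$ by $q^{2\sigma(\be_i,\bk)}\neq1$, so the term of index $\bk$ vanishes. If $\bk\in K$, lift it to $\sum_jw_j\bk_j\in\Z^n$. Then $X_\bk$ acts on both spaces as the scalar $p_1^{w_1}\cdots p_s^{w_s}$, so the term equals $\dim W\dim W'$. Since $K$ has $N^s$ elements,
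\[
\dim\Hom_\lambda(W,W')=N^{s-n}\dim W\dim W'>0 .
\]
By Schur's lemma, $\pi$ and $\pi'$ are isomorphic and the left-hand side equals $1$. Taking $\pi'=\pi$ gives $\dim W=N^{(n-s)/2}=N^{3g-3+s}$.
\end{proof}

\end{document}
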